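# Determinateness and iterated Kripke–Feferman truth are definitionally equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castaldo proved that his theory KFD of truth and determinateness, with or without a consistency axiom, has the same proof-theoretic strength as twice iterated Kripke–Feferman truth and as the fixed-point theory $\widehat{\mathsf{ID}}_2$. We show that the truth theories involved are definitionally equivalent, by translations that fix arithmetic. This holds for full, internal, total and arithmetical induction, and it answers Castaldo's bi-interpretability question in a stronger form. With full induction, the equivalence extends to all sufficiently large finite-signature fragments of $\widehat{\mathsf{ID}}_2$. The same proof shows that KF and KF + Cons are definitionally equivalent.

## 1. Known results and new results

Castaldo [2] introduced $\mathsf{KFD}$, which extends Kripke–Feferman truth by a primitive determinateness predicate. His main theorem is

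$$|\mathsf{KFD}|=|\mathsf{KFD}+\mathsf{Cons}|=|\mathsf{KF}_2|=|\widehat{\mathsf{ID}}_2|=\varphi_{\varphi_{\varepsilon_0}0}0 .$$

The strengths of the last two theories were known from [3, 9]. Castaldo also computes the ordinals of the variants with internal and total induction.

His proof interprets $\mathsf{KF}_2$ in $\mathsf{KFD}$. It also interprets $\mathsf{KFD}+\mathsf{Cons}$ in $\mathsf{KF}_2+\mathsf{Cons}$, by way of a strong persistence principle $\mathsf{SP}$. The circle is closed by Fujimoto's theorem that $\mathsf{Cons}$ is arithmetically conservative over iterated KF [7, Theorem 16], which extends work of Cantini [1]. That step uses cut elimination and does not supply an interpretation.

Castaldo asks whether $\mathsf{KFD}+\mathsf{Cons}$, possibly with an added persistence principle, is bi-interpretable with $\mathsf{KF}_2+\mathsf{Cons}+\mathsf{SP}$ [2, §9.1(ii)]. The closest result of this kind that I know is Nicolai's [11]: the consistent and the complete versions of KF are definitionally equivalent, by duality.

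For theories $U,V$ extending PA, write $U\cong V$ if there are interpretations in both directions such that:

- both leave the arithmetical vocabulary, equality and the quantifiers unchanged;
- both composites are provably the identity.

This is *definitional equivalence*, or synonymy, over PA. It implies bi-interpretability (see [5]) and mutual truth-definability in the sense of [6].

A superscript $\iota\in\{\mathrm{ar},\mathrm{tot},\mathrm{int},\mathrm{full}\}$ indicates arithmetical, total, internal or full induction.

**Theorem A.** *For each $\iota$,*
$$\mathsf{KFD}^\iota\;\cong\;\mathsf{KFD}^\iota+\mathsf{Cons}\;\cong\;\mathsf{KF}_2^\iota\;\cong\;\mathsf{KF}_2^\iota+\mathsf{Cons}\;\cong\;\mathsf{KF}_2^\iota+\mathsf{Cons}+\mathsf{SP}.$$

**Theorem B.** *There are two predicates $P_*,Q_*$ of $\widehat{\mathsf{ID}}_2$ such that every finite-signature fragment $U$ of $\widehat{\mathsf{ID}}_2$ containing them satisfies $U\cong\mathsf{KFD}^{\mathrm{full}}$. The whole of $\widehat{\mathsf{ID}}_2$ is not definitionally equivalent to any theory in a finite signature.*

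**Theorem C.** *For each $\iota$ and each finite $n\ge1$, $\mathsf{KF}_n^\iota\cong\mathsf{KF}_n^\iota+\mathsf{Cons}$.*

Theorems A and B, with Feferman's value for $|\widehat{\mathsf{ID}}_2|$, imply Castaldo's main theorem. Theorem A answers his question positively. No persistence principle is needed on either side, and consistency can be dropped on either side. The translations are different from those of [2].

The main new tool is Lemma 5. It shows that a possibly inconsistent KF truth predicate defines consistent fixed points, either purely positively or purely negatively. We use it to encode a model of each theory reversibly in a model of each of the others. A Cantor–Bernstein argument turns these encodings into bijections. No cut elimination is used.

## 2. The theories

### Syntax and truth values

As in [2], the arithmetical language $L$ has function symbols for the primitive recursive syntactic operations we use, including substitution and the numeral function. Its only relation symbol is equality.

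Throughout, $M$ is an arbitrary model of PA. Terms, formulas and sentences are those of $M$, unless they are called *standard*. Definability always refers to standard formulas. We write $t^\circ$ for the value of a closed term $t$ and $\bar a$ for the numeral of $a$. The number $0$ is not a formula, and $\dot\neg x$ is a sentence of a given language exactly when $x$ is.

The four truth values are
$$\mathbf t=(1,0),\qquad \mathbf f=(0,1),\qquad \mathbf n=(0,0),\qquad \mathbf b=(1,1),$$
ordered coordinatewise by $\sqsubseteq$. Negation swaps the coordinates. A finite or infinite conjunction takes the minimum of the first coordinates and the maximum of the second. Disjunction is dual. These operations are monotone, and they never produce $\mathbf b$ from arguments other than $\mathbf b$.

A *valuation* is a map $v$ from $M$ to the truth values. It is *consistent* if it omits $\mathbf b$. Let $v^+$ and $v^-$ be the sets on which its first and second coordinate, respectively, equals $1$. Put
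$$X\oplus Y=\{2a:a\in X\}\cup\{2a+1:a\in Y\}.$$
We identify $v$ with the set $v^+\oplus v^-$. The pointwise order then becomes inclusion, and $v$ is consistent exactly when it contains no pair $2a,2a+1$.

### Truth predicates

Let $\mathfrak B=(M,P_1,\dots,P_m)$, with each $P_i$ unary. For $T\subseteq M$, let $\|\cdot\|=\|\cdot\|_T$ be the valuation $T\oplus\{x:\dot\neg x\in T\}$. Call $T$ a *KF-predicate over $\mathfrak B$* if the following hold for sentences of $L(\vec P,T)$:

- equations and atoms $P_it$ have their classical values in $\mathfrak B$;
- $\|Tt\|=\|t^\circ\|$;
- $\|\neg\phi\|=\neg\|\phi\|$, $\ \|\phi\wedge\psi\|=\|\phi\|\wedge\|\psi\|$, and $\|\forall y\,\phi\|=\bigwedge_t\|\phi(t)\|$, where $t$ ranges over closed terms.

Such a $T$ is *consistent* if $\|\cdot\|_T$ is. Since $\|T\bar a\|=\|a\|$, this is the usual consistency axiom. A set is *regular* for a language if it does not distinguish sentences $\phi(t)$ and $\phi(u)$ of that language with $t^\circ=u^\circ$.

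The theory $\mathsf{KF}_n^{\mathrm{ar}}$ is PA together with the statement that, for each $k<n$, $T_k$ is a regular KF-predicate over $(M,T_0,\dots,T_{k-1})$ containing only sentences. In [2], $T_0$ may contain sentences that mention $T_1$. Our proofs work whether or not this is allowed.

The theory $\mathsf{KFD}^{\mathrm{ar}}$ is PA together with the following axioms. The sets $T$ and $D$ are regular sets of $L(D,T)$-sentences. The set $T$ is a KF-predicate over $(M,D)$, which includes axiom D8 of [2]. Finally, writing $Fx$ for $T\dot\neg x$:

- **D1.** Every closed equation is in $D$.
- **D2, D3.** $D(Tt)\leftrightarrow D(t^\circ)$ and $D(Dt)\leftrightarrow D(t^\circ)$.
- **D4.** $D(\neg\phi)\leftrightarrow D\phi$.
- **D5.** $D(\phi\wedge\psi)\leftrightarrow[(D\phi\wedge D\psi)\vee(D\phi\wedge F\phi)\vee(D\psi\wedge F\psi)]$.
- **D6.** $D(\forall y\,\phi)\leftrightarrow[\forall t\,D\phi(t)\vee\exists t\,(D\phi(t)\wedge F\phi(t))]$.
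- **D7.** $D\phi\to(F\phi\leftrightarrow\neg T\phi)$.

Here D6 is bracketed as in the semantics of [2, §4].

The axiom $\mathsf{Cons}$ says that every truth predicate of the theory is consistent.

To state $\mathsf{SP}$, let $f,g$ be the following maps from [2, §6], with function symbols $\dot f,\dot g$. They send everything other than $L(D,T)$-formulas to $0$. They fix equations and commute with $\neg,\wedge,\forall$. For arbitrary terms $t$,
$$f(Tt)=T_1\dot f(t),\qquad g(Tt)=T_0\dot g(t),\qquad f(Dt)=g(Dt)=T_0\dot g(t)\vee T_0\dot\neg\dot g(t).$$
Then $\mathsf{SP}$ says that $g\phi\in T_0$ implies $f\phi\in T_1$, for all $L(D,T)$-sentences $\phi$.

A KF-predicate $T$ satisfies *internal induction* if induction holds for $\{a:\phi(\bar a)\in T\}$ for every formula $\phi(y)$ of $M$ in its language. It satisfies *total induction* if this holds whenever $\|\phi(\bar a)\|\ne\mathbf n$ for all $a$. Each principle is a single sentence. The variants int and tot impose the corresponding principle on the top truth predicate. The variant full has induction for the whole language.

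## 3. A Cantor–Bernstein lemma

We work either among all expansions of models of PA, or among those satisfying full induction. A *class* consists of all such structures, in a fixed finite signature, that satisfy a given sentence. The models of each theory of §2 form a class, which we identify with the theory.

A *translation* is a map on structures that keeps $M$ and defines the new symbols by fixed formulas. Translations preserve full induction. They are closed under composition and under definition by finitely many first-order cases. By the completeness theorem, $\mathcal K\cong\mathcal L$ holds exactly when there are mutually inverse translations between the two classes.

An *embedding* of $\mathcal K$ in $\mathcal L$ is a translation $H:\mathcal K\to\mathcal L$ for which some translation $H'$ satisfies $H'H\mathcal A=\mathcal A$ for all $\mathcal A\in\mathcal K$. We then write $\mathcal K\le\mathcal L$. The image of $H$ is a class, since it is defined by the condition "$H'\mathcal C\in\mathcal K$ and $HH'\mathcal C=\mathcal C$".

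Let $\mathcal K[c]$ be the class of pairs $(\mathcal A,c)$ with $\mathcal A\in\mathcal K$ and $c$ an arbitrary element of $\mathcal A$.

**Lemma 1.** *If $\mathcal K[c]\le\mathcal L$ and $\mathcal L\le\mathcal K$, then $\mathcal K\cong\mathcal L$.*

*Proof.* This is a definable Hilbert's hotel. Let $\mathcal I\subseteq\mathcal K$ be the image of $\mathcal L$, so that $\mathcal I\cong\mathcal L$. Put $\mathcal R=\mathcal K\setminus\mathcal I$. Composing the two embeddings gives an embedding $H:\mathcal K[c]\to\mathcal I$. Define
$$\Theta(\mathcal A)=\begin{cases}H(\mathcal A,0)&\text{if }\mathcal A\in\mathcal R,\\ H(\mathcal C,c+1)&\text{if }\mathcal A=H(\mathcal C,c)\text{ with }\mathcal C\in\mathcal R,\\ \mathcal A&\text{otherwise.}\end{cases}$$
The cases are disjoint and first-order, and in the second case $(\mathcal C,c)=H'\mathcal A$. So $\Theta$ is a translation from $\mathcal K$ to $\mathcal I$.

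For $\mathcal C\in\mathcal R$, its inverse sends $H(\mathcal C,0)$ to $\mathcal C$ and $H(\mathcal C,c+1)$ to $H(\mathcal C,c)$. It fixes all other members of $\mathcal I$. This is also a translation. ∎

All constructions below are uniform. The defining formulas depend only on the signatures and on the formulas defining the data, and not on the model.

## 4. Recursion and jumps

Fix a KF-predicate $T$ over $\mathfrak B$. A standard formula of $L(\vec P,T)$, with parameters, has a four-valued value, obtained by reading $\mathfrak B$ classically and $T$ as $\|\cdot\|$. A valuation is *$T$-representable* if it is the value function of such a formula.

A relation is *$T$-positive* if it is classically defined by a formula built from literals of $\mathfrak B$ and atoms $Tu$ using $\wedge,\vee,\forall,\exists$. It is *$T$-negative* if its complement is $T$-positive. We omit "$T$-" when it is clear, and we code relations as sets by pairing.

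The next lemma is the usual recursion theorem for KF; compare [1].

**Lemma 2.**

(a) *For a standard formula $\phi$ and closed terms $\vec t$, $\|\phi(\vec t)\|$ is the four-valued value of $\phi$ at $\vec t^{\,\circ}$. The positive sets are exactly the sets $r^+$ with $r$ representable.*

(b) *Let $\Psi(x,R)$ be a standard formula with an extra predicate $R$. There is a representable $r$ such that, for every $a$, $r(a)$ is the value of $\Psi(a,R)$ when $R$ is read as $r$.*

(c) *Let $\Phi(x,X)$ be positive in $X$. If $\Phi$ is positive in $T$, then $X=\{x:\Phi(x,X)\}$ has a positive solution. If $\Phi$ is negative in $T$, it has a negative solution.*

*Proof.* (a) The first claim follows by external induction on $\phi$, since every element is the value of a closed term. It shows that $r^+$ is positive when $r$ is representable. Conversely, the first coordinate of the value of a positive formula is its classical truth value.

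(b) By diagonalization there is a standard formula $\rho(x)$ obtained from $\Psi$ by replacing each $R(u)$ by $T(h(u))$, where $h$ is a term and $h(a)$ is provably the code of $\rho(\bar a)$. Parameters are carried along as extra variables. Put $r(a)=\|\rho(\bar a)\|$ and apply (a).

(c) In the positive case, apply (b) and take $r^+$. In the negative case, $\neg\Phi(x,M\setminus X)$ is positive in both $X$ and $T$. Take the complement of a positive fixed point of this formula. ∎

**Lemma 3.** *Let $T'$ be a KF-predicate over some expansion of $M$.*

(a) *If $T$ satisfies internal induction and $T'$ is $T$-positive or $T$-negative, then $T'$ satisfies internal induction.*

(b) *If $T$ satisfies total induction and $\|\cdot\|_{T'}$ is $T$-representable, then $T'$ satisfies total induction.*

(c) *If $T$ is inconsistent and satisfies total induction, then it satisfies internal induction.*

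*Proof.* (a) By Lemma 2(a), induction holds for all positive sets with parameters. Suppose that a negative set $X$ contains $0$, is closed under successor, and omits $b$. The positive set $\{a:b\mathbin{\dot-}a\notin X\}$ contains $0$ and is closed under successor. So it contains $b$, contradicting $0\in X$. Thus induction also holds for negative sets. Each set $\{a:\phi(\bar a)\in T'\}$ is of one of these two kinds.

(b) For each $\phi$, the valuation $a\mapsto\|\phi(\bar a)\|_{T'}$ is $T$-representable with parameter $\phi$. So it equals $a\mapsto\|\psi(\bar a)\|_T$ for a formula $\psi$ of $M$. If it omits $\mathbf n$, apply total induction to $\psi$.

(c) Let $\|d\|=\mathbf b$. Every instance of $\phi(y)\wedge T\bar d$ is false, so this formula is total. It has the same true instances as $\phi(y)$. ∎

### Normal forms

For a term or formula $x$, let $\mathrm{nf}(x)$ result from replacing each maximal closed subterm by the numeral of its value. For other $x$, put $\mathrm{nf}(x)=x$. Write $x\approx y$ if $\mathrm{nf}(x)=\mathrm{nf}(y)$.

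PA proves the following by induction on syntax:

- $x\approx\mathrm{nf}(x)$, and $\phi(t)\approx\phi(u)$ whenever $t^\circ=u^\circ$.
- Equivalent atomic sentences have the same predicate and arguments of equal value.
- Equivalent compound sentences have the same outer form and equivalent immediate subsentences. In particular, $\forall y\,\phi\approx\forall y\,\psi$ implies $\phi(t)\approx\psi(t)$.

A valuation is *invariant* if it respects $\approx$.

### Jumps

The *Kleene jump over $\mathfrak B$* is the following operator $J$ on valuations. The valuation $Jv$ gives $\mathbf n$ to everything that is not an $L(\vec P,T)$-sentence. It gives equations and atoms $P_it$ their classical values. Further,
$$Jv(Tt)=v(t^\circ),\qquad Jv(\neg\phi)=\neg v(\phi),$$
$$Jv(\phi\wedge\psi)=v(\phi)\wedge v(\psi),\qquad Jv(\forall y\,\phi)=\bigwedge_t v(\phi(t)).$$

The *determinateness jump* $\Delta$ is defined in the same way for $L(D,T)$, except that
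$$\Delta v(Dt)=v(t^\circ)\vee\neg v(t^\circ).$$
It does not depend on an interpretation of $D$.

We will store information in truth-tellers. For each truth symbol $T$, diagonalization gives an injective primitive recursive family of sentences
$$\tau_a=Tt_a\qquad\text{with}\qquad t_a^\circ=\tau_a .$$
We choose each $t_a$ of the form $u+0$, by diagonalizing a term of that form.

For $Z\subseteq M$, put $q_Z(a)=\mathbf t$ if $a\in Z$, and $q_Z(a)=\mathbf n$ otherwise. For either kind of jump $J$, let $J_Z$ agree with $J$, except that
$$J_Zv(Tt)=q_Z(a)\quad\text{whenever }t^\circ=\tau_a .$$

**Lemma 4.**

(a) *The relation $x\in J_Zv$ is defined by a formula positive in $v$ and $Z$. Both $J$ and $J_Z$ preserve consistency and invariance.*

(b) *If $v=J_Zv$, then $v(\tau_a)=q_Z(a)$ for all $a$, and $v=Jv$. In particular, $Z=\{a:\tau_a\in v^+\}$.*

(c) *If $J$ is the Kleene jump over $\mathfrak B$ and $v=Jv$, then $v^+$ is a KF-predicate over $\mathfrak B$. It contains only sentences of its language, and its valuation is $v$. It is regular if $v$ is invariant.*

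*Proof.* Part (a) is read off the clauses, using the facts about $\approx$ above.

For (b), $v(\tau_a)=J_Zv(Tt_a)=q_Z(a)$. So at $v$ the altered clause agrees with the original one.

For (c), a sentence $x$ satisfies $\dot\neg x\in v^+$ exactly when $x\in v^-$, by the negation clause. For a non-sentence both conditions fail. So $v$ is the valuation of $v^+$, and the remaining claims follow from the definitions. ∎

## 5. Consistent fixed points from arbitrary ones

Equation (1) below is a form of Moschovakis's stage comparison recursion [10]. The idea of extracting a well-behaved fixed point from an arbitrary solution of such a recursion appears in Sato's work on set theory [12], where well-foundedness is elementary. Here we use no well-foundedness and no induction, and we also control the polarity of the result.

**Lemma 5 (Dichotomy).** *Let $T$ be a KF-predicate over $\mathfrak B$. Let $\Gamma(X)$ be an operator defined over $\mathfrak B$ by a formula positive in $X$, and suppose that $\Gamma$ preserves consistency of valuations. Then there are a positive set $G_1$ and a negative set $G_2$ such that:*

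- *$G=G_1\cap G_2$ is a consistent fixed point of $\Gamma$;*
- *$G=G_1$ or $G=G_2$.*

*Proof.* For a binary relation $\prec$, put
$$S_y=\{x:x\prec y\},\qquad U_x=\{z:x\notin\Gamma(S_z)\}.$$
Membership in $S_y$ or $\Gamma(S_y)$ is positive in $\prec$. Membership in $U_x$ or $\Gamma(U_x)$ is negative in $\prec$. So Lemma 2(c) gives a $T$-positive $\prec$ with
$$x\in S_y\iff x\in\Gamma(S_y)\ \text{ and }\ y\notin\Gamma(U_x).\tag{1}$$
In particular, $S_y\subseteq\Gamma(S_y)$ for all $y$.

By Lemma 2(c) again, there are a positive $G_1$ and a negative $N$ with
$$x\in G_1\iff x\in\Gamma(S_x),\quad U_x\subseteq S_x\cap G_1,\quad\text{and }\ \Gamma(U_a)\subseteq S_x\text{ for all }a\in U_x;\tag{2}$$
$$x\in N\iff S_x\subseteq U_x\cap N\ \text{ and }\ S_x\text{ is consistent}.\tag{3}$$
Indeed, the right side of (2) is positive in $G_1$ and in $T$. The right side of (3) is positive in $N$ and negative in $T$.

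Put $G=G_1\cap N$. Call a set $A$ *initial* if $S_a=U_a$ and $\Gamma(S_a)\subseteq A$ for every $a\in A$. By (2) and (3), every $x\in G$ has $S_x=U_x\subseteq G$. Applying this also to the elements of $S_x$, we can combine (2) and (3) as
$$x\in G\iff S_x=U_x,\ \text{ this set is a consistent initial subset of }G,\ \text{ and }x\in\Gamma(S_x).\tag{4}$$

**Claim.** *If $A$ is initial and $x\in\Gamma(A)\setminus A$, then $S_x=U_x=A$.*

Let $y\notin A$ and $a\in A$. Then $y\notin\Gamma(S_a)=\Gamma(U_a)$, so $a\in U_y$. Also $y\notin S_a=U_a$, which means $a\in\Gamma(S_y)$. By (1), $a\in S_y$. Thus
$$A\subseteq S_y\cap U_y\qquad\text{for every }y\notin A.$$
Taking $y=x$ gives $A\subseteq S_x\cap U_x$.

For the reverse inclusions, let $y\notin A$. Monotonicity gives $x\in\Gamma(S_y)$ and $x\in\Gamma(U_y)$. The first says that $y\notin U_x$. The second gives $y\notin S_x$ by (1). This proves the claim.

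*$G$ is initial.* Let $a\in G$, so that $S_a=U_a$, and let $x\in\Gamma(S_a)$. If $x\in S_a$, then $x\in G$. Otherwise the claim gives $S_x=U_x=S_a$, and $x\in G$ by (4).

*$G$ is consistent.* Let $x,y\in G$. Either $x\in\Gamma(S_y)$, or $y\in U_x=S_x\subseteq\Gamma(S_x)$. So $x$ and $y$ lie together in $\Gamma(S_y)$ or in $\Gamma(S_x)$. Both sets are consistent.

*$G$ is a fixed point.* By (4) and monotonicity, $G\subseteq\Gamma(G)$. Suppose $x\in\Gamma(G)\setminus G$. The claim gives $S_x=U_x=G$. Since $G$ is initial and consistent, (4) gives $x\in G$, a contradiction.

*The dichotomy.* Let
$$G_2=\{y\in N:\Gamma(S_y)\subseteq N\}.$$
This set is negative. Since $G$ is initial, $G\subseteq G_2\subseteq N$, and hence $G=G_1\cap G_2$.

Suppose there are $x\in G_1\setminus G$ and $y\in G_2\setminus G$. Then $y\notin G_1$, so $y\notin U_x$ by (2). Hence $x\in\Gamma(S_y)\subseteq N$. So $x\in G$, a contradiction. ∎

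The dichotomy allows a consistent truth predicate to encode all of $T$.

**Proposition 6.** *Let $T$ be a KF-predicate over $\mathfrak B$, and let $c\in M$. In $(\mathfrak B,T,c)$ one can define a consistent KF-predicate $C$ over $\mathfrak B$ and a $C$-positive set $Z$ such that $T$ and $c$ are definable in $(M,Z)$. If $T$ satisfies internal or total induction, then $C$ satisfies the same principle.*

*Proof.* If $T$ is consistent, put $C=T$ and $i=0$.

Otherwise, let $J$ be the Kleene jump over $\mathfrak B$. Apply Lemma 5 to $\Gamma=J_M$, the jump that makes every $\tau_a$ true. If $G=G_1$, put $i=1$ and $Y=T$. If not, put $i=2$ and $Y=M\setminus T$.

Now $G$ and $Y$ are both positive or both negative. Lemma 2(c) gives a set $v$ of that same polarity with
$$v=J_Yv\cap G.$$
Since $v\subseteq G$, we have $J_Yv\subseteq J_MG=G$. Therefore $v=J_Yv$, and $v$ is consistent. By Lemma 4, $C=v^+$ is a consistent KF-predicate over $\mathfrak B$, and $Y=\{a:\tau_a\in C\}$. If $T$ satisfies either induction principle, then $C$ satisfies internal induction, by Lemma 3(c) and (a).

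In all three cases, $C$ and $i$ define $T$. Take $Z=C\oplus\{3c+i\}$. It is $C$-positive, with the definable parameter $3c+i$. ∎

## 6. Building the target predicates

**Lemma 7.** *Let $C$ be a consistent KF-predicate over $\mathfrak B$, and let $Z$ be $C$-positive. Let $J$ be either $\Delta$ or the Kleene jump over an expansion of $M$ definable in $\mathfrak B$. Let $\sigma$ be a consistent invariant valuation, definable in $\mathfrak B$, such that*
$$\sigma\subseteq J\sigma\qquad\text{and}\qquad \sigma(\tau_a)\sqsubseteq q_Z(a)\ \text{ for all }a.$$
*Then there is a $C$-representable, consistent, invariant valuation $v$ with $\sigma\subseteq v=J_Zv$.*

*Proof.* Since $C$ is consistent, so is every $C$-representable valuation. The constant $\mathbf n$ is therefore representable: solve $r(x)=\neg r(x)$ by Lemma 2(b). The valuation $q_Z$ is representable too, being the disjunction of $\mathbf n$ with a positive definition of $Z$.

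Consider the equation
$$r(x)=\begin{cases}\sigma(x)&\text{if }\sigma(x)\ne\mathbf n,\\ J_Z(r\circ\mathrm{nf})(x)&\text{otherwise.}\end{cases}\tag{5}$$
Its right side is the value of a standard formula $\Psi(x,R)$ with $R$ read as $r$. To see this, note that formulas of $\mathfrak B$ have classical values. So a definition by exclusive and exhaustive $\mathfrak B$-definable cases $\chi_j$ is expressed by $\bigvee_j(\chi_j\wedge\psi_j)$. Composition with an arithmetical function $h$ is expressed by $\exists z\,(z=h(\vec x)\wedge Rz)$. The conjunction over closed terms is a relativized universal quantifier.

By Lemma 2(b), equation (5) has a representable solution $r$. The valuation $r\circ\mathrm{nf}$ is invariant, so the right side of (5) is invariant. Hence $r$ is invariant and $r=r\circ\mathrm{nf}$. Put $v=r$. Clearly $\sigma\subseteq v$.

It remains to check $v(x)=J_Zv(x)$ when $\sigma(x)\neq\mathbf n$. The hypotheses give $\sigma\subseteq J\sigma\subseteq J_Z\sigma$. Therefore
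$$v(x)=\sigma(x)\sqsubseteq J_Z\sigma(x)\sqsubseteq J_Zv(x)\ne\mathbf b.$$
Since $\sigma(x)$ is $\mathbf t$ or $\mathbf f$, equality follows. ∎

**Lemma 8.** *Let $D$ be a set of $L(D,T)$-sentences, and let $T$ be a KF-predicate over $(M,D)$. Put $e(x)=\|x\|_T$ for $x\in D$, and $e(x)=\mathbf n$ otherwise. Then D1–D7 hold if and only if $e$ takes only the values $\mathbf t,\mathbf f$ on $D$ and $e=\Delta e$.*

*Proof.* The first condition on $e$ is D7. Assume it, so that $D=\{x:e(x)\ne\mathbf n\}$.

From $e\subseteq\|\cdot\|_T$ we get $\Delta e\subseteq\|\cdot\|_T$. For atoms $Dt$ this holds because $\Delta e(Dt)$ is $\mathbf t$ if $t^\circ\in D$ and is $\mathbf n$ otherwise. For the other sentences it holds by monotonicity.

Axioms D1–D6 say exactly that
$$x\in D\iff\Delta e(x)\ne\mathbf n.$$
This is necessary for $e=\Delta e$. It is also sufficient, because for $x\in D$ the only value below $\|x\|_T$ other than $\mathbf n$ is $\|x\|_T$ itself. ∎

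Call $(\mathfrak B,A_0,A_1)$ a *tower* if $A_0$ is a KF-predicate over $M$ that is definable in $\mathfrak B$, and $A_1$ is a KF-predicate over $\mathfrak B$. Neither consistency nor regularity is required.

**Proposition 9.** *Let $(\mathfrak B,A_0,A_1)$ be a tower, and let $c\in M$. In $(\mathfrak B,A_1,c)$ one can define*

(a) *a model $(M,D',T')$ of $\mathsf{KFD}^{\mathrm{ar}}+\mathsf{Cons}$, and*

(b) *a model $(M,T_0',T_1')$ of $\mathsf{KF}_2^{\mathrm{ar}}+\mathsf{Cons}+\mathsf{SP}$, whose two valuations are fixed points of the corresponding Kleene jumps.*

*In each of these models, $A_0$, $A_1$ and $c$ are definable. If $A_1$ satisfies internal or total induction, then $T'$ and $T_1'$ satisfy the same principle.*

*Proof.* Apply Proposition 6 to $(M,A_0,0)$ and to $(\mathfrak B,A_1,c)$, obtaining $(C_0,Z_0)$ and $(C_1,Z_1)$. The pair $(C_0,Z_0)$ is definable in $\mathfrak B$. To recover $A_0,A_1,c$, it suffices to recover $Z_0$ and $Z_1$.

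In both parts the top valuation will be $C_1$-representable. The assertion about induction then follows from Proposition 6 and Lemma 3(a),(b).

**(a)** Apply Lemma 7 over $M$ to $C_0$, the set $Z_0\oplus\emptyset$, the jump $\Delta$, and $\sigma=\emptyset$. This gives a consistent invariant $e=\Delta e$, definable in $\mathfrak B$, with $e(\tau_a)=q_{Z_0\oplus\emptyset}(a)$. Put $D'=\{x:e(x)\neq\mathbf n\}$. This is a regular set of sentences.

Let $J$ be the Kleene jump over $(M,D')$. It differs from $\Delta$ only at atoms $Dt$. There $e$ has value $\mathbf t$ if $t^\circ\in D'$, and value $\mathbf n$ otherwise. Hence $e\subseteq Je$.

The set $Z=Z_0\oplus Z_1$ is $C_1$-positive, and $e(\tau_a)\sqsubseteq q_Z(a)$. Lemma 7, applied to $C_1$ with $\sigma=e$, gives a consistent invariant $v=J_Zv$ containing $e$. Put $T'=v^+$.

By Lemma 4, $T'$ is a regular consistent KF-predicate over $(M,D')$, it contains only sentences, and it defines $Z$. Since $v$ is consistent, it agrees with $e$ on $D'$. Lemma 8 now gives D1–D7.

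**(b)** Apply Lemma 7 over $M$ to $C_0$, the set $Z_0$, the Kleene jump over $M$, and $\sigma=\emptyset$. This gives a consistent invariant fixed point $v_0$, definable in $\mathfrak B$. Put $T_0'=v_0^+$. It defines $Z_0$.

Let $J$ be the Kleene jump over $(M,T_0')$, with truth symbol $T_1$. We construct a valuation $\sigma$ that enforces $\mathsf{SP}$. For $L(D,T)$-sentences $\phi,\psi$, we first show
$$f\phi\approx f\psi\ \Longrightarrow\ g\phi\approx g\psi.\tag{6}$$

The map $f$ is injective on formulas, because its clauses can be read backwards [2, §7]. So $f(a)=f(b)$ implies $g(a)=g(b)$ for all $a,b\in M$.

Now $g\phi$ results from $f\phi$ by replacing each atom $T_1\dot f(t)$ by $T_0\dot g(t)$. Consider corresponding atoms $T_1\dot f(t)$ and $T_1\dot f(u)$ in $f\phi\approx f\psi$. Either $t,u$ are both closed and $f(t^\circ)=f(u^\circ)$, or they are both open and $t\approx u$. In either case $\dot g(t)\approx\dot g(u)$. This proves (6). The same description shows that $f\phi=g\phi$ whenever $f\phi$ does not contain $T_1$.

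Since $v_0$ is invariant, the following definition is therefore unambiguous:
$$\sigma(x)=\begin{cases}v_0(x)&\text{if $x$ is an $L(T_0)$-sentence},\\ v_0(g\phi)&\text{if $x\approx f\phi$ for an $L(D,T)$-sentence $\phi$},\\ \mathbf n&\text{otherwise.}\end{cases}$$
This valuation is consistent, invariant and definable in $\mathfrak B$.

We check that $\sigma(x)\sqsubseteq J\sigma(x)$. Both sides are invariant, so the following cases suffice.

- *$x=T_0t$.* Here $\sigma(x)=v_0(t^\circ)$. The value $J\sigma(x)$ is $\mathbf t$ if $v_0(t^\circ)=\mathbf t$, and is $\mathbf f$ otherwise.
- *$x$ is any other $L(T_0)$-sentence.* Equality holds because $v_0$ is a fixed point. This covers $x=f\phi$ when $\phi$ is an equation or an atom $Dt$.
- *$x=f\phi$ with $\phi$ compound.* Equality holds because $f$ and $g$ commute with the logical operations and with substitution of closed terms.
- *$x=f(Tt)$.* Here $\sigma(x)=v_0(g(t^\circ))$ and $J\sigma(x)=\sigma(f(t^\circ))$. These are equal if $t^\circ$ is an $L(D,T)$-sentence. Otherwise $g(t^\circ)$ is not a sentence, so $\sigma(x)=\mathbf n$.

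Next, $\sigma(\tau_a)=\mathbf n$ for the truth-tellers $\tau_a=T_1t_a$. Suppose $\tau_a\approx f\phi$. Then $\phi$ is an atom $Tt$, and $f(t^\circ)=t_a^\circ=\tau_a$. But the argument of any $T_1$-atom in the range of $f$ begins with $\dot f$, whereas $t_a$ is a sum.

Lemma 7, applied to $C_1$ and $Z_1$, now gives a consistent invariant $v_1=J_{Z_1}v_1$ containing $\sigma$. Put $T_1'=v_1^+$. By Lemma 4, $(M,T_0',T_1')$ satisfies $\mathsf{KF}_2^{\mathrm{ar}}+\mathsf{Cons}$ and defines $Z_1$. Finally, if $g\phi\in T_0'$, then $\sigma(f\phi)=\mathbf t$, so $f\phi\in T_1'$. This is $\mathsf{SP}$. ∎

## 7. Proofs of Theorems A and C

**Proof of Theorem A.** A model of $\mathsf{KF}_2^\iota$ gives a tower with $\mathfrak B=(M,T_0)$, $A_0=T_0$ and $A_1=T_1$.

Now let $(M,D,T)$ be a model of $\mathsf{KFD}^\iota$. Following [2, 8], we take the determinate truths as the lower predicate:
$$\mathfrak B=(M,D),\qquad A_0=T\cap D,\qquad A_1=T.$$
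By D4, the valuation of $A_0$ is the valuation $e$ of Lemma 8. Since $e=\Delta e$, the set $A_0$ is a KF-predicate over $M$. It also contains sentences mentioning $D$, which the definition of a KF-predicate permits.

The sets $A_0$ and $D$ are interdefinable. In one direction, $D=\{x:e(x)\ne\mathbf n\}$. In the other, $e(T\bar0)=e(0)=\mathbf n$, so every sentence $\phi$ satisfies
$$\phi\in A_0\iff \neg e(\phi)\wedge\mathbf n\neq\mathbf n\iff(\neg\phi\wedge T\bar0)\in D.$$
So we again have a tower, and $A_0,A_1$ define the original model.

Proposition 9 therefore gives $\mathcal K[c]\le\mathcal L$ whenever
$$\mathcal K\in\{\mathsf{KFD}^\iota,\ \mathsf{KF}_2^\iota\},\qquad \mathcal L\in\{\mathsf{KFD}^\iota+\mathsf{Cons},\ \mathsf{KF}_2^\iota+\mathsf{Cons}+\mathsf{SP}\}.$$
For $\iota=\mathrm{full}$, recall that translations preserve full induction.

Each of the five classes in the theorem is contained in one of these $\mathcal K$ and contains one of these $\mathcal L$. Hence $\mathcal K[c]\le\mathcal L$ holds for any two of the five. Interchanging the two and setting $c=0$ gives $\mathcal L\le\mathcal K$. Lemma 1 completes the proof. ∎

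**Proof of Theorem C.** Take a model of $\mathsf{KF}_n^\iota$ with an element $c$, and put $\mathfrak B_k=(M,T_0,\dots,T_{k-1})$. Apply Proposition 6 to each $T_k$ over $\mathfrak B_k$, using the element $c$ at the top level and $0$ below. This gives pairs $(C_k,Z_k)$.

Define $T_0',\dots,T_{n-1}'$ in turn. At stage $k$, the structure $(M,T_0',\dots,T_{k-1}')$ is definable in $\mathfrak B_k$. Apply Lemma 7 to $C_k$, $Z_k$, the Kleene jump over this structure, and $\sigma=\emptyset$. Let $T_k'=v^+$ for the resulting $v$.

By Lemmas 3 and 4, the result is a model of $\mathsf{KF}_n^\iota+\mathsf{Cons}$. It defines every $Z_k$, and hence the original model and $c$. So $\mathsf{KF}_n^\iota[c]\le\mathsf{KF}_n^\iota+\mathsf{Cons}$. Inclusion is an embedding of $\mathsf{KF}_n^\iota+\mathsf{Cons}$ in $\mathsf{KF}_n^\iota$. Apply Lemma 1. ∎

## 8. Fixed-point theories

The theory $\widehat{\mathsf{ID}}_2$ has two kinds of predicates:

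- a predicate $P_\Phi$ for each arithmetical formula $\Phi(x,X)$ positive in $X$;
- a predicate $Q_\Phi$ for each formula $\Phi(x,X)$, positive in $X$, in the language containing the predicates of the first kind.

Its axioms are PA, full induction, and the statements that each predicate is a fixed point of its formula.

A *finite-signature fragment* retains finitely many of these predicates, including all those mentioned in their formulas. It has their fixed-point axioms and full induction for its language.

Let $P_*$ be the predicate for the Kleene jump over $M$. Let $Q_*$ be the predicate for the Kleene jump over $(M,P_*^+)$.

A fragment can contain an unconstrained predicate, such as a fixed point of the identity operator. So we must encode arbitrary sets in truth predicates. We use Cohen forcing, with the coding device of Friedberg's jump inversion theorem [4].

**Lemma 10.** *Let $T$ be a KF-predicate over $\mathfrak B$, let $W\subseteq M$, and suppose that $(\mathfrak B,T,W)$ satisfies full induction. In this structure one can define a KF-predicate $T'$ over $\mathfrak B$ such that $W$ is definable in $(\mathfrak B,T')$.*

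*Proof.* Let $J$ be the Kleene jump over $\mathfrak B$. Let $\Phi(x,X,Y)$ express $x\in J_{T\oplus Y}X$, in negation normal form. It is positive in $X$, $Y$ and $T$.

Conditions $p,q,r$ are finite binary sequences of $M$. Given a binary relation $R$, define forcing for the finitely many subformulas of $\Phi$, treating literals as basic:

- A literal without $X$ or $Y$ is forced exactly when it is true.
- $p\Vdash Y(a)$ if $a<|p|$ and $p(a)=1$.
- $p\Vdash X(a)$ if $R(q,a)$ for some $q\subseteq p$.
- Forcing commutes with $\wedge$, $\vee$ and $\exists$.
- $p\Vdash\forall y\,\psi$ if for all $b$ and all $q\supseteq p$, some $r\supseteq q$ forces $\psi(b)$.

Forcing persists under extension, and it is positive in $R$ and $T$. By Lemma 2(c), choose a $T$-positive $R$ with
$$R(p,a)\iff p\Vdash\Phi(a,X,Y).\tag{7}$$

Say that $p$ *excludes* $\psi$ if no extension of $p$ forces $\psi$. For subformulas of $\Phi$ with arbitrary parameters, the following sets are dense:
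$$\{p:p\text{ forces or excludes }\psi\},\qquad\{p:p\text{ forces }\forall y\,\psi\text{ or excludes some }\psi(b)\}.$$
List all these sets as a family $(E_i)_{i\in M}$ definable in $(\mathfrak B,T)$.

Let $p_0$ be empty. Let $q_i$ be the extension of $p_i$ in $E_i$ with least code. Obtain $p_{i+1}$ from $q_i$ by appending $1$ if $i\in W$, and $0$ otherwise. Full induction justifies this recursion. Let $Y$ be the set with characteristic function $\bigcup_i p_i$, and put
$$X=\{a:R(p,a)\text{ for some initial segment }p\text{ of }Y\}.$$

A subformula of $\Phi$ is true of $X,Y$ exactly when some initial segment of $Y$ forces it. We prove this by external induction. Literals, $\vee$ and $\exists$ are immediate, and $\wedge$ uses persistence.

For $\forall$, suppose first that an initial segment forces $\forall y\,\psi$. Then no initial segment excludes any $\psi(b)$. Since $Y$ meets the dense sets of the first kind, each $\psi(b)$ is forced by an initial segment.

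Conversely, suppose that each $\psi(b)$ is forced by an initial segment. Then none is excluded by one. Since $Y$ meets the dense sets of the second kind, some initial segment forces $\forall y\,\psi$.

It follows from (7) that $X=J_{T\oplus Y}X$. By Lemma 4, $T'=X^+$ is a KF-predicate over $\mathfrak B$ that defines $T$ and $Y$. So $(\mathfrak B,T')$ defines the family $(E_i)$. It also defines the sequences $p_i$ and $q_i$, since $p_{i+1}$ is the initial segment of $Y$ of length $|q_i|+1$. Finally, $i\in W$ exactly when $|q_i|\in Y$. ∎

**Proof of Theorem B.** Let $U$ be a finite-signature fragment containing $P_*$ and $Q_*$. We work among structures with full induction.

*First, $\mathsf{KF}_2^{\mathrm{full}}\le U$.* From a model of $\mathsf{KF}_2^{\mathrm{full}}$, Proposition 9(b) with $c=0$ gives fixed points $v_0,v_1$ of the two Kleene jumps, and these define the original model. Interpret $P_*$ by $v_0$ and $Q_*$ by $v_1$.

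Interpret each remaining $P_\Phi$ by a $v_0^+$-positive fixed point, using Lemma 2(c). All predicates of the first kind are now definable in $(M,v_0^+)$. So Lemma 2(c) also gives a $v_1^+$-positive fixed point for each remaining $Q_\Phi$.

*Second, $U[c]\le\mathsf{KF}_2^{\mathrm{full}}$.* Take a model of $U$ and an element $c$. Let $W$ be the join of $\{c\}$ and all the finitely many fixed-point predicates. By Lemma 4(c), $A_0=P_*^+$ is a KF-predicate over $M$, and $Q_*^+$ is a KF-predicate over $\mathfrak B=(M,A_0)$.

Lemma 10 gives a KF-predicate $A_1$ over $\mathfrak B$ such that $(M,A_0,A_1)$ defines $W$. Apply Proposition 9(b) to the tower $(\mathfrak B,A_0,A_1)$. The resulting model of $\mathsf{KF}_2^{\mathrm{full}}$ defines $W$, and hence the original model and $c$.

Lemma 1 and Theorem A now give $U\cong\mathsf{KF}_2^{\mathrm{full}}\cong\mathsf{KFD}^{\mathrm{full}}$.

For the last assertion, suppose that $\widehat{\mathsf{ID}}_2$ were definitionally equivalent to a theory in a finite signature. The definitions of that theory's symbols would mention only finitely many fixed-point predicates. Every other fixed-point predicate would be provably definable from these.

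Choose a $Q_\Phi$ outside this finite set, with $\Phi$ logically equivalent to $x\in X$. In a standard model of $\widehat{\mathsf{ID}}_2$, we can change the extension of $Q_\Phi$ arbitrarily, keep all other predicates fixed, and still have a model. This contradicts its definability. ∎

## References

1. A. Cantini, Notes on formal theories of truth, *Z. Math. Logik Grundlag. Math.* 35 (1989), 97–130.
2. L. Castaldo, Determinateness in a classical theory of nonclassical truth, arXiv preprint, November 2026.
3. S. Feferman, Iterated inductive fixed-point theories: application to Hancock's conjecture, in *Patras Logic Symposion*, North-Holland, 1982, 171–196.
4. R. Friedberg, A criterion for completeness of degrees of unsolvability, *J. Symbolic Logic* 22 (1957), 159–160.
5. H. Friedman and A. Visser, When bi-interpretability implies synonymy, arXiv:2506.01028.
6. K. Fujimoto, Relative truth definability of axiomatic truth theories, *Bull. Symbolic Logic* 16 (2010), 305–344.
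7. K. Fujimoto, Autonomous progression and transfinite iteration of self-applicable truth, *J. Symbolic Logic* 76 (2011), 914–945.
8. K. Fujimoto and V. Halbach, Classical determinate truth I, *J. Symbolic Logic* 89 (2024), 218–261.
9. G. Jäger, R. Kahle, A. Setzer and T. Strahm, The proof-theoretic analysis of transfinitely iterated fixed point theories, *J. Symbolic Logic* 64 (1999), 53–67.
10. Y. N. Moschovakis, *Elementary Induction on Abstract Structures*, North-Holland, 1974.
11. C. Nicolai, Gaps, gluts, and theoretical equivalence, *Synthese* 200 (2022).
12. K. Sato, Full and hat inductive definitions are equivalent in NBG, *Arch. Math. Logic* 54 (2015), 75–112.
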